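# Periodicity of bounded entire solutions from the weak maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi proved that bounded entire solutions of a linear parabolic equation with nonpositive zero-order coefficient inherit the periodicity of the equation in any one variable. We prove this by two applications of the weak maximum principle, each with an explicit barrier. The proof uses no limit operators, $L^p$ estimates, strong maximum principle or Harnack inequality, and it needs weaker hypotheses.

## 1. Introduction

### The theorem

On $\mathbb R^{N+1}$, with points $X=(x,t)$, consider
$$Pu=\partial_tu-a:D^2u-b\cdot Du-cu ,$$
where $D$ is the spatial gradient and $a:D^2u=\sum_{i,j} a_{ij}\partial_{ij}u$. We assume that $a,b,c$ are bounded and measurable, that $a$ is symmetric with $a\ge\mu I$ for some $\mu>0$, and that
$$\omega(r):=\sup\{\|a(x,t)-a(y,t)\|:\ |x-y|\le r,\ t\in\mathbb R\}\longrightarrow0\quad\text{as }r\to0. \tag{1}$$
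A function with property (1) is called *uniformly continuous in $x$*.

As in [R], solutions and supersolutions belong to $W^{2,1}_{p,\mathrm{loc}}$ for all $p<\infty$, and equations and differential inequalities hold almost everywhere. We use the continuous representatives of these functions.

**Theorem.** *Let $c\le0$, and let $a,b,c$ and the measurable function $f$ be invariant under translation by a vector $T\in\mathbb R^{N+1}$. Then every bounded solution of $Pu=f$ in $\mathbb R^{N+1}$ satisfies $u(\cdot+T)=u$.*

This contains Rossi's main theorem [R, Theorem 1.1]. There, $T$ lies on a space axis or the time axis, and both $a$ and $b$ are uniformly continuous in $(x,t)$.

### Previous proofs

Liouville theorems for elliptic operators periodic in all variables were proved by Avellaneda and Lin [AL], Moser and Struwe [MS], and Kuchment and Pinchover [KP], among others. Related invariance theorems are due to Choquet and Deny [CD] for convolution equations and to Lyons and Sullivan [LS] for covering manifolds.

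The simplest proof of Rossi's theorem that I know in the literature is his own. It studies $\psi=u(\cdot+T)-u$ in five steps:

1. Translate along a sequence on which $\psi$ approaches its supremum.
2. Extract a limit of the translates, using interior $W^{2,1}_p$ estimates and compact embeddings.
3. Extract limits of the coefficients and pass to the weak limit in the equation.
4. Apply the strong maximum principle for strong solutions to the limit operator.
5. Make a diagonal extraction and telescope, contradicting the boundedness of $u$.

Barles and Mironescu [BM, proof of Theorem 2.2] follow the same scheme of compactness and the strong maximum principle for fully nonlinear elliptic equations.

### What is new

We telescope first. This shows that $\psi$ stays away from its supremum on a set that comes within a fixed distance of every point. One barrier then keeps $\psi$ away from its supremum everywhere, which is absurd. There is no maximizing sequence, so nothing has to converge. This is also why $b$ needs no continuity and $a$ needs none in $t$.

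The argument is in Section 2. The only regularity it uses is that $\psi$ is uniformly continuous in $x$. Under Rossi's hypotheses this follows from the interior estimates he quotes, so a reader who grants those needs only Section 2. Section 3 proves the continuity directly and so removes those estimates as well.

Telescoping and both barrier techniques are classical, and the barriers are credited where they appear. The contribution is the reduction of the theorem to these two computations.

### The one tool

**Weak maximum principle** ([Kr], [T]; see [L, Chapter VII]). *Let $Q=G\times(t_1,t_2)$, with $G\subset\mathbb R^d$ bounded and open. Let $P$ be a uniformly parabolic operator on $Q$ of the above form, with bounded measurable coefficients. If $h\in C(\overline Q)\cap W^{2,1}_{d+1,\mathrm{loc}}(Q)$ satisfies $Ph\le0$ in $Q$ and $h\le0$ on the bottom and sides of $Q$, then $h\le0$ in $\overline Q$.*

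The principle also holds in slanted cylinders, because the substitution $x\mapsto x-t\beta$ only adds a constant vector to $b$. The strong maximum principle used in [R] already rests on it. Its short standard proof is recalled in the Appendix, so that no result on partial differential equations need be taken on trust.

## 2. Proof of the theorem

Call $E\subset\mathbb R^{N+1}$ *relatively dense* if, for some $R$, it meets every closed ball of radius $R$. The following two lemmas need neither periodicity nor a sign condition on $c$.

**Lemma 1.** *If $\psi$ and $P\psi$ are bounded in $\mathbb R^{N+1}$, then $\psi$ is uniformly continuous in $x$.*

This standard fact is proved in Section 3.

**Lemma 2.** *Let $w\ge0$ satisfy $Pw\ge0$ in $\mathbb R^{N+1}$ and be uniformly continuous in $x$. If $\inf_Ew>0$ for some relatively dense set $E$, then $\inf_{\mathbb R^{N+1}} w>0$.*

*Proof.* Multiply $w$ by a constant so that $w\ge2$ on $E$. Choose $r>0$ such that $w(x,s)\ge1$ whenever $(y,s)\in E$ and $|x-y|\le r$.

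Fix any point $(x_0,t_0)$. Choose a point of $E$ within distance $R$ of $(x_0,t_0-R-1)$, and take it as the origin. Then $1\le t_0\le2R+1$, and $\beta=x_0/t_0$ satisfies $|\beta|\le R$. We use the classical slanted-cylinder barrier (cf. [KS], [L, Chapter II]):
$$q=1-\frac{|x-t\beta|^2}{r^2},\qquad h=e^{-\lambda t}q^2,\qquad Q=\{q>0,\ 0<t<t_0\}.$$

In $Q$ we have $|2Pq+cq|\le C$, where $C$ depends only on $N,r,R$ and the bounds on the coefficients. Also $2aDq\cdot Dq\ge\kappa(1-q)$ with $\kappa=8\mu/r^2$. Taking $\lambda=(C+\kappa)^2/(4\kappa)$ gives
$$e^{\lambda t}Ph=-\lambda q^2+(2Pq+cq)q-2aDq\cdot Dq\le-\lambda q^2+(C+\kappa)q-\kappa\le0 .$$
On the bottom of $Q$ we have $h\le1\le w$, and on its side $h=0\le w$. By the weak maximum principle,
$$w(x_0,t_0)\ge h(x_0,t_0)\ge e^{-\lambda(2R+1)}.$$
This bound does not depend on the point. ∎

**Proof of the Theorem.** The function $\psi=u(\cdot+T)-u$ is bounded and satisfies $P\psi=0$. Suppose that $k=\sup\psi>0$, and put $w=k-\psi$. Then $\inf w=0$ and $Pw=-ck\ge0$. By Lemma 1, $w$ is uniformly continuous in $x$.

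Fix an integer $n\ge4\|u\|_\infty/k$. For every $X$,
$$\frac1n\sum_{j=0}^{n-1}w(X+jT)=k-\frac{u(X+nT)-u(X)}{n}\ge\frac k2. \tag{2}$$
So the set $\{w\ge k/2\}$ comes within distance $n|T|$ of every point. Lemma 2 gives $\inf w>0$, a contradiction.

Hence $\psi\le0$. The same argument applied to $-u$ gives $\psi\ge0$. ∎

## 3. Proof of Lemma 1

We estimate a symmetric difference of $\psi$ by the maximum principle in twice as many space variables. The idea goes back to Brandt [B], to coupling by reflection [LR], and to Ishii and Lions [IL]. Sharper estimates of this kind are in [PP] and [Ku].

We may assume $|\psi|\le\frac12$. The function $g=P\psi+c\psi$ is bounded. Let superscripts $\pm$ denote evaluation at $(x\pm z,t)$, and set
$$W(x,z,t)=\psi^+-\psi^-\le1 .$$
Then $W\in W^{2,1}_{p,\mathrm{loc}}(\mathbb R^{2N}\times\mathbb R)$ for all $p<\infty$, and
$$D_x^2W=D_z^2W=(D^2\psi)^+-(D^2\psi)^-,\qquad D_xD_zW=(D^2\psi)^++(D^2\psi)^- .$$
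Therefore, for *any* matrix field $B$, we have $\mathcal PW=g^+-g^-$, where
$$\mathcal P=\partial_t-\Big(\frac{a^++a^-}2-B\Big):D_x^2-\frac{a^+-a^-}2:D_xD_z-B:D_z^2-\frac{b^++b^-}2\cdot D_x-\frac{b^+-b^-}2\cdot D_z .$$

For $z\ne0$, let $B$ be the symmetric matrix with eigenvalue $\mu/2$ in the direction of $z$ and eigenvalue $\mu/(4N)$ on $z^\perp$. We work in the region $0<|z|<\rho$, with $\rho$ so small that
$$\omega(2\rho)\le\frac{\mu}{2N},\qquad \rho\|b\|_\infty\le\frac\mu{8N}.$$
There $\mathcal P$ is uniformly parabolic, since its quadratic form at $(\xi,\zeta)$ is at least
$$\frac\mu2|\xi|^2-\frac{\omega(2\rho)}2|\xi||\zeta|+\frac\mu{4N}|\zeta|^2\ge\frac\mu{8N}\big(|\xi|^2+|\zeta|^2\big).$$

The Hessian of $|z|^{1/2}$ has eigenvalue $-\frac14|z|^{-3/2}$ in the direction of $z$ and $\frac12|z|^{-3/2}$ on $z^\perp$. Hence
$$\mathcal P|z|^{1/2}\ge\Big(\frac\mu8-\frac{(N-1)\mu}{8N}-\frac{\|b\|_\infty|z|}2\Big)|z|^{-3/2}\ge\frac{\mu}{16N}\rho^{-3/2}.$$

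Given $(x_0,t_0)$, consider
$$\Phi=(|z|/\rho)^{1/2}+|x-x_0|^2+t_0-t$$
on the cylinder
$$\{|x-x_0|<1,\ \ 0<|z|<\rho,\ \ t_0-1<t<t_0\}.$$
We have $\mathcal P\Phi\ge\mu/(16N\rho^2)-C$, with $C$ depending only on $N$ and the bounds on $a,b$. So we can fix $\rho$, independently of $(x_0,t_0)$, such that
$$\mathcal P\Phi\ge2\|g\|_\infty\ge\mathcal PW .$$

Where $z=0$ we have $W=0\le\Phi$. On the rest of the bottom and sides we have $W\le1\le\Phi$. The weak maximum principle gives $W\le\Phi$. Evaluating at $(x_0,\pm z,t_0)$, we obtain
$$|\psi(x_0+z,t_0)-\psi(x_0-z,t_0)|\le(|z|/\rho)^{1/2}\qquad\text{for }|z|\le\rho .$$
This proves Lemma 1 and completes the proof of the Theorem. ∎

## 4. The Liouville theorems

The same two lemmas give Rossi's Liouville theorems, again without the strong maximum principle.

**Proposition.** *Instead of $c\le0$, assume that there is a bounded function $v$ with $\inf v>0$ and $0\le Pv\in L^\infty$. Let $u$ be a bounded solution of $Pu=f$.*

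*(a) If $a,b,c,f$ are invariant under translation by $T$, then so is $u$.*

*(b) Suppose $a,b,c,f,v$ are periodic in all $N+1$ variables, with the same periods. Suppose also that either $f=0$, or $Pv=0$ and $f$ does not change sign. Then $u=kv$ for a constant $k$, and $f=kPv=0$.*

*Proof.* (a) Put $\psi=u(\cdot+T)-u$, and suppose $k=\sup(\psi/v)>0$. Then $w=kv-\psi$ is bounded, $\inf w=0$, and $0\le Pw\in L^\infty$. The average in (2) is at least $k\inf v-2\|u\|_\infty/n$, which is positive for large $n$. Lemmas 1 and 2, applied to $w$, give a contradiction. Thus $\psi\le0$, and likewise $\psi\ge0$.

(b) By (a), $u$ is periodic. Put $k=\max(u/v)$. After changing the signs of $u$ and $f$ if necessary, we have $k\ge0$ in the first case and $f\le0$ in the second. The function $w=kv-u$ is continuous and periodic, with $\min w=0$ and $Pw=kPv-f\ge0$.

If $w$ were positive at some point, it would take that value on a translate of the period lattice, contradicting Lemma 2. So $w\equiv0$ and $f=kPv$. In each case one side of this identity is zero by assumption. ∎

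Part (a) is [R, Lemma 2.1]. Part (b) with $v=1$ is [R, Corollary 1.2]. If $P=\partial_t-L$, with $L$ periodic and $\lambda_p(-L)\ge0$, take $v$ to be the periodic principal eigenfunction. The Proposition then gives all three parts of [R, Theorem 1.3]. We do not treat the results of [R] on almost periodicity or boundary value problems.

**Remark.** Hypothesis (1) enters only through Lemma 1. By the Krylov–Safonov theorem [KS], bounded entire solutions of $P\psi=0$ are uniformly Hölder continuous even when $a$ is only measurable. Quoting that theorem in place of Lemma 1 therefore removes (1) from the Theorem.

One could also conclude from (2) with the Krylov–Safonov weak Harnack inequality. That would move the work into a much deeper citation, whose standard proof contains the barrier of Lemma 2, the estimate behind the Appendix, and in addition a covering argument and an iteration.

## Appendix. The weak maximum principle for strong solutions

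This is the standard argument of Krylov [Kr] and Tso [T].

Multiplying $h$ by $e^{-Kt}$ with $K$ large, we may assume $c\le0$. Put $P_0=P+c$, and suppose $h>0$ somewhere. For small $\delta>0$, the function $\tilde h=h-\delta/(t_2-t)$ has a maximum $M>0$. The set $U=\{\tilde h>0\}$ has compact closure in $Q$, and $P_0\tilde h\le-\eta$ in $U$, where $\eta=\delta/(t_2-t_1)^2$.

Choose $\sigma>0$ with $\sigma\|b\|_\infty\le\eta$ and $\sigma|x|\le M/6$ on $U$. Let $H$ be a mollification of $\tilde h$ with $|H-\tilde h|<M/6$ on $\overline U$, and set
$$S=\{(p,s):|p|\le\sigma,\ M/3\le s\le2M/3\},$$
$$\Gamma=\{X\in U:\ |DH|\le\sigma,\ D^2H\le0,\ \partial_tH\ge0\}.$$

For $(p,s)\in S$, the set where $H\ge s+p\cdot x$ in $\overline U$ is a nonempty compact subset of $U$. A point of it with least $t$ lies in $\Gamma$, and there $DH=p$ and $H-x\cdot DH=s$. So the image of $\Gamma$ under the map $(DH,\ H-x\cdot DH)$ contains $S$. This map has Jacobian $\partial_tH\det D^2H$. Almost everywhere on $\Gamma$,
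$$|\partial_tH|+\mu\|D^2H\|\le P_0H+b\cdot DH\le P_0H+\eta\le P_0(H-\tilde h).$$
The change-of-variables inequality now gives
$$0<|S|\le\mu^{-d}\int_U|P_0(H-\tilde h)|^{d+1}.$$
The right side tends to $0$ with the mollification parameter, a contradiction. ∎
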